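\documentclass[reqno,11pt,a4paper]{amsart}
\usepackage{amsmath,amssymb}
\newcommand{\C}{\mathcal C}
\newcommand{\R}{\mathbb R}
\newcommand{\Aut}{\operatorname{Aut}}
\newcommand{\vol}{\operatorname{vol}}
\newcommand{\supp}{\operatorname{supp}}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{exe}[thm]{Example}
\numberwithin{equation}{section}

\title[Symmetries of cones and Finsler spacetimes]{On the symmetries of cone structures\\ and their Finsler spacetimes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Every smooth strong cone structure $\C$ is shown to be the light cone of a Lorentz-Finsler metric $L$, smooth up to $\C$, whose conformal group in the usual isotropic sense is the whole automorphism group of $\C$. This makes equivariant the correspondence of Javaloyes and S\'anchez between cones and metrics, with no additional hypothesis. The analogous statement for local automorphisms fails in every dimension $n\geq3$, so no local natural construction can produce $L$.

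As an application, a theorem of Ferrand-Obata type is obtained. In particular, if the manifold is compact and one of the cones is not quadratic, the automorphism group is compact and is the isometry group of a compatible metric.
\end{abstract}

\maketitle

\section{Introduction}

The light cones of a classical spacetime determine its metric up to a function on the manifold $M$. Hence their symmetries are exactly the conformal maps. For general cones, Javaloyes and S\'anchez \cite[Th. 1.1]{JS} proved that each cone structure $\C$ admits compatible Lorentz-Finsler metrics, that these form one anisotropic conformal class, and that their lightlike pregeodesics are the cone geodesics. Several difficulties appear when one tries to include symmetries in this equivalence:
\begin{itemize}
\item[(i)] their metric depends on auxiliary choices, so an automorphism of $\C$ multiplies it by a factor which depends on the direction;
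\item[(ii)] Minguzzi's affine sphere Lagrangian \cite{Min} is natural, but in general it is not smooth on $\C$ (see Appendix \ref{app});
\item[(iii)] the automorphism group may act non-properly, which prevents the usual averaging.
\end{itemize}

Our main result is that smoothness and symmetry can always be reconciled. Throughout, \emph{smooth} means $C^\infty$, $M$ is connected, and $\Aut(\C)$ is the group of diffeomorphisms $g$ of $M$ with $Dg(\C)=\C$. A map $g$ is \emph{conformal} for $L$ if $g^*L=\sigma L$ with $\sigma>0$ a function of the point only.

\begin{thm}[Equivariant equivalence between cones and metrics]\label{A}
\
\begin{enumerate}
\item Every cone structure $\C$ admits a smooth compatible Lorentz-Finsler metric $L$ whose conformal group is $\Aut(\C)$ (Th. \ref{main}).
\item For each $n\geq3$ there is a cone structure on $\R^n$ such that no compatible metric of class $C^k$, $k\geq n/2+2$, makes all its \emph{local} automorphisms conformal (Th. \ref{local}).
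\end{enumerate}
\end{thm}

Apply (1) to one structure in each isomorphism class. This attaches to every cone structure an ordinary conformal class of smooth metrics, so that the isomorphisms of cone structures are exactly the conformal maps. By (2), such an assignment cannot commute with restriction to open subsets.

The proof also gives information on isometries. Call $\C$ \emph{Lorentzian} if all its cones are quadratic, and \emph{constant} if it is isomorphic to a translation invariant structure on $\R^n$. Let $M_*$ be the open set where the cones are not quadratic to infinite order (\S\ref{s_dev}).

\begin{thm}[Ferrand-Obata theorem for non-Lorentzian cones]\label{B}
Let $\C$ be neither Lorentzian nor constant. Then:
\begin{enumerate}
\item $\Aut(\C)$ is locally compact and acts properly on $M_*$. It is compact if $M$ is compact (Prop. \ref{proper}).
\item If $M$ is compact, or if $M_*=M$ (for example, if $\C$ is real analytic), then $\Aut(\C)$ is the isometry group of a compatible metric (Cor. \ref{isom}).
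\end{enumerate}
\end{thm}

The conclusion of (2) can fail without its hypotheses (Ex. \ref{ess}).

The key to both theorems is the following estimate (Th. \ref{key}): at a point where an automorphism has large derivatives, the cone is closer to a quadratic one than any negative power of their size. It allows us to average over the group on $M_*$ and to extend the result smoothly to $M$.

In Section \ref{s2} we measure the deviation of a cone from a quadratic one and compare it with the distortion of linear isomorphisms. In Section \ref{s3} the key estimate is proved by means of cone geodesics. The metric is constructed in Section \ref{s4}, and the counterexamples in Section \ref{s5}. Appendix \ref{app} compares our results with earlier work.

\section{Cone structures and quadratic cones}\label{s2}

\subsection{Conventions}
We follow \cite[Defs. 2.7, 3.5]{JS}. Let $A$ be the set of timelike vectors of $\C$ and $\bar A=A\cup\C$. A \emph{compatible metric} is a smooth positively two-homogeneous function $L$ on $\bar A$, positive on $A$ and zero on $\C$, whose fundamental tensor $\mathsf g_v$ (half the fibre Hessian) has signature $(+,-,\dots,-)$ on $\bar A$. Such metrics exist, and the quotient of any two is smooth and positive on $\bar A$ \cite[Cor. 5.8, Th. 3.11]{JS}. In dimension $2$ every cone structure is Lorentzian and Th. \ref{A}(1) is immediate, so let $n=\dim M\geq3$.

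Fix a cone triple $(\Omega,T,F)$ \cite[Th. 2.17]{JS}. Thus $\Omega(T)=1$, $F$ is a Finsler metric on $\ker\Omega$, and $\C=\{v\neq0:\Omega(v)=F(\pi v)\}$, where $\pi v=v-\Omega(v)T$. Put
\[
\Delta=\bar A\cap\{\Omega=1\},\qquad \Sigma=\C\cap\{\Omega=1\}.
\]
For $v\in\Sigma_x$, let $p_v$ be the covector with kernel $T_v\C_x$ and $p_v(T)=1$.

Norms and distances refer to an auxiliary complete Riemannian metric, and computations on a compact set are made in finitely many charts. The letter $K$ denotes a compact subset of $M$. The constants implicit in $\lesssim$ and $\approx$ may depend on $K$ and on the exponents involved, but never on the points or maps under consideration.

We use two consequences of Taylor's formula and the equivalence of norms on polynomials. On a ball or half-ball of radius $\rho$, for $i\le m$,
\begin{equation}\label{I}
|\nabla^iu|\lesssim\rho^{-i}\sup|u|+\rho^{m+1-i}\sup|\nabla^{m+1}u| .
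\end{equation}
For an interval $I\subset[-\ell,\ell]$,
\begin{equation}\label{II}
|u(0)|\lesssim(\ell/|I|)^m\Big(\sup_I|u|+\ell^{m+1}\sup_{[-\ell,\ell]}|u^{(m+1)}|\Big).
\end{equation}

\subsection{Geometric means}
The following is a variant of \cite[Prop. 4.10]{JS}.

\begin{lemma}\label{mean}
Let $L$ be smooth and two-homogeneous on $\bar A$, positive on $A$ and zero on $\C$. It is a compatible metric if and only if its fibre differential does not vanish on $\C$ and the fibre Hessian of $-\log L$ is positive definite on $A$.

Consequently, a weighted geometric mean of compatible metrics, with weights depending only on the base point, is compatible whenever its quotient by one compatible metric is smooth and positive on $\bar A$.
\end{lemma}

\begin{proof}
We have $\mathsf g_v(v,v)=L(v)$ and $2\mathsf g_v(v,\cdot)=dL_v$. For $v\in A$, the Hessian of $-\log L$ is $-2\mathsf g_v/L+4\mathsf g_v(v,\cdot)^2/L^2$. It is positive definite exactly when $\mathsf g_v$ is negative definite on $v^\perp$.

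For $v\in\C$, non-degeneracy requires $dL_v\neq0$. If this holds, $\mathsf g_v$ restricts on $\ker dL_v=T_v\C_x$ to a negative multiple of the inner second fundamental form. So it is negative definite on an $(n-2)$-plane complementary to $v$ there. The orthogonal $2$-plane contains the null vector $v$, which is not in the radical, so this plane is Lorentzian.
\end{proof}

\subsection{The deviation from a quadratic cone}\label{s_dev}
Let $\|q\|_x$ be the $L^2$ norm on $\Sigma_x$ of a quadratic form $q$ on $T_xM$. Each line in $\{\Omega=1\}$ through $T$ meets $\Sigma_x$ twice, so $\|\cdot\|_x$ is a norm on $\{q:q(T)=0\}$. Hence there is a unique form $q_x$ minimizing $\|q\|_x$ subject to $q(T)=1$, and it depends smoothly on $x$. Define the \emph{deviation}
\[
e(x)=\|q_x\|_x,\qquad\text{and put}\qquad s_m=\sum_{i\le m}|\nabla^i(e^2)| .
\]
The function $e^2$ is smooth. Its zero set $Z$ consists of the points where $\Sigma_x$ is an ellipsoid, and there $q_x$ is a Lorentzian form with cone $\C_x$. Let $M_*=\bigcup_m\{s_m>0\}$.

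By orthogonality, $\|q\|_x^2=q(T)^2e(x)^2+\|q-q(T)q_x\|_x^2$. Thus, for $x\in K$,
\begin{equation}\label{orth}
|q-q(T)q_x|\lesssim\|q\|_x,\qquad e(x)\,|q|\lesssim\|q\|_x .
\end{equation}
In particular $e\approx\min_{|q|=1}\|q\|_x$, so $M_*$ does not depend on the auxiliary choices. If $\C$ is analytic, these can be taken locally analytic, and then $M_*=M$ unless $Z=M$. Finally, the functions $q_x|_{\Sigma_x}$, $x\in K$, are bounded in every Sobolev norm. Interpolation therefore gives
\begin{equation}\label{sob}
\|q_x\|_{C^3(\Sigma_x)}\lesssim e(x)^{1-\delta}\qquad(0<\delta<1).
\end{equation}

The \emph{distortion} of a linear isomorphism $B$ is $\kappa=\|B\|\|B^{-1}\|$.

\begin{lemma}\label{dist}
Let $x,y\in K$, and let $B:T_xM\to T_yM$ be a linear isomorphism with $B\C_x=\C_y$. Then, for every $N$,
\[
e(y)\lesssim e(x)^{1/2},\qquad e(x)\lesssim\kappa^{-N}.
\]
\end{lemma}

\begin{proof}
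It suffices to show that, for every $0<\delta<1$,
\begin{equation}\label{gain}
e(y)\lesssim\kappa^{-1/2}\eta,\qquad \eta:=e(x)^{1-\delta}.
\end{equation}
Indeed, the first claim follows at once. Applying \eqref{gain} also to $B^{-1}$ gives $e(x)\lesssim\kappa^{-1/2}e(x)^{(1-\delta)^2}$, hence $e(x)^{2\delta}\lesssim\kappa^{-1/2}$.

Let $a=\max_{\Delta_y}\Omega\circ B^{-1}$, attained at $w_0\in\Sigma_y$, and let $b=\Omega(BT)$. On causal vectors $\Omega$ is comparable with the norm, and $T$ is uniformly timelike. So $a\approx\|B^{-1}\|$ and $b\approx\|B\|$. Put $v_0=B^{-1}w_0/a\in\Sigma_x$, $p_0=p_{v_0}$ and $\omega=|p_0\circ B^{-1}|$. We claim that
\begin{equation}\label{om}
\omega\lesssim1/\|B\|.
\end{equation}
If $ab<2$, then $\kappa\lesssim1$ and this is clear. Otherwise, the covector $a\,\Omega\circ B-\Omega$ is non-negative on $\bar A_x$ and vanishes at $v_0$. So it equals $(ab-1)p_0$, and $\omega=|a\Omega-\Omega\circ B^{-1}|/(ab-1)\lesssim1/b$.

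Next we find a quadratic form $q$ with
\begin{equation}\label{osc}
|q(v)|\lesssim\eta\,|v-v_0|^3\quad(v\in\Sigma_x),\qquad |dq_{v_0}|\gtrsim1 .
\end{equation}
Near $v_0$, write $\Sigma_x$ as a graph over its tangent plane. The second order Taylor polynomial of a function $f$ on $\Sigma_x$, in these coordinates, is the restriction of a quadratic form $P_f$ with $|P_f|\lesssim\|f\|_{C^2}$. If $e(x)$ is below a small constant, then $q_x$ is uniformly non-degenerate, and $q=q_x-P_{q_x}$ works by \eqref{sob}. Otherwise $\eta\approx1$, and we take $q=\Omega p_0-P_{\Omega p_0}$, for which $dq_{v_0}=p_0$.

Let $q'=q\circ B^{-1}$. As $dq_{v_0}$ is a multiple of $p_0$ and $|Bv_0|\approx1/a$, evaluating $dq'$ at $Bv_0$ gives $|q'|\gtrsim\omega a$. For $w\in\Sigma_y$, write $B^{-1}w=tv$ with $v\in\Sigma_x$ and $0<t\le a$. By strong convexity,
\[
t|v-v_0|^2\lesssim t\,p_0(v)=p_0(B^{-1}w)\lesssim\omega .
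\]
So $|q'(w)|=t^2|q(v)|\lesssim\eta\,a^{1/2}\omega^{3/2}$. By \eqref{orth} and \eqref{om}, $e(y)\lesssim\eta(\omega/a)^{1/2}\lesssim\eta\kappa^{-1/2}$.
\end{proof}

In particular, if $x\notin Z$, the linear automorphisms of $\C_x$ with determinant $\pm1$ form a compact group.

\section{Automorphisms of a cone structure}\label{s3}

Let $G=\Aut(\C)$, with the topology of smooth convergence on compact sets. For $g\in G$ and $x\in M$, write
\[
B=Dg(x),\qquad \Gamma=B^{-1}D^2g(x),\qquad J(g,x)=1+\|B\|+\|B^{-1}\|+|D^2g(x)| .
\]
Since $J\geq3$, constants can be absorbed in powers of $J$. We write $J^d$ for such a power. The exponent $d$ may change from line to line, and depends only on $K$ and on the order of the derivatives involved.

\subsection{Higher derivatives}
The next lemma is a quantitative form of the classical argument for structures of finite type \cite[Ch. I]{Ko}.

\begin{lemma}\label{type}
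\
\begin{itemize}
\item[(i)] Let $x,gx\in K$ and $J=J(g,x)$. On a ball of radius $J^{-d}$ around $x$, the map $g$ stays within distance $1$ of $gx$, one has $J/2\le J(g,\cdot)\le2J$, and the derivatives of $g$ up to any given order are bounded by $J^d$.
\item[(ii)] If the $2$-jets of $h_k\in G$ at one point tend to that of the identity, then $h_k\to\mathrm{id}$ in $G$.
\end{itemize}
\end{lemma}

\begin{proof}
Extend a compatible metric $L$ to a smooth two-homogeneous function on $TM\setminus\mathbf0$. For each local section $X$ of $\Sigma$ we have, in charts,
\begin{equation}\label{pde}
L(g,Dg\,X)=0 .
\end{equation}
The fibre differential satisfies $dL_{BX}\circ B=\beta p_X$, with $\beta\gtrsim\|B^{-1}\|^{-2}$. Differentiating \eqref{pde} once in a unit direction $a$ gives
\begin{equation}\label{first}
|p_X(\Gamma(a,X))|\lesssim1+\|B\|^3/\beta\lesssim1+\kappa^2\|B\|,
\end{equation}
which will be used later. Differentiating twice expresses $\beta\,p_X(S(\cdot,\cdot,X))$, where $S=B^{-1}D^3g$, in terms of the $2$-jet of $g$.

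The Lie algebra of linear automorphisms of $\C_x$ is $\{s:p_v(sv)=0\ \forall v\in\Sigma_x\}$. It is $\mathfrak{co}(1,n-1)$ if $x\in Z$. Otherwise, by Lemma \ref{dist}, it lies in a copy of $\mathfrak{co}(n)$. For $n\geq3$ these algebras have zero second prolongation \cite[Ch. I, Ex. 2.6]{Ko}. This means that $S\mapsto(p_v(S(\cdot,\cdot,v)))_{v\in\Sigma_x}$ is injective on symmetric trilinear maps. Finitely many $v$ suffice, and injectivity persists near $x$ after extending them to local sections. So we can solve
\begin{equation}\label{ode}
D^3g=\Phi(x,g,Dg,D^2g).
\end{equation}
Here $\Phi$ is smooth near the $2$-jets of automorphisms. By the homogeneity of $L$ and the bound on $\beta$, the values of $\Phi$ and its derivatives at these jets are bounded by powers of $J$.

Hence every derivative of $g$, and the gradient of $J(g,\cdot)$, is bounded pointwise by a power of $J(g,\cdot)$. A continuity argument gives (i). For (ii), \eqref{ode} is an ordinary differential equation for the $2$-jet along any path, and the identity solves it. Continuous dependence on initial data and the connectedness of $M$ give convergence in $C^2$ on compact sets, and then \eqref{ode} gives it in $C^\infty$.
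\end{proof}

\subsection{Cone geodesics and projective parameters}
A cone geodesic carries a covector, defined up to a constant, and a projective parameter. The latter is classical in Lorentzian geometry \cite{Mar}. We obtain it from the Jacobi curve, as in \cite{AZ}.

\begin{lemma}\label{geo}
There are $r>0$ and parametrized cone geodesics $\gamma_v:[-r,r]\to M$, depending smoothly on $v=\dot\gamma_v(0)\in\Sigma|_K$, with the following property. Let $x,gx\in K$, $v\in\Sigma_x$ and $Bv=\mu w$ with $w\in\Sigma$. Then there is $\xi\in\R$ such that
\begin{equation}\label{mob}
g(\gamma_v(t))=\gamma_w(\tau),\qquad\tau=\frac{\mu t}{1+\xi t},
\end{equation}
on the interval around $0$ where $|t|,|\tau|\le r$. On this interval, the distortion $\kappa(t)$ of $Dg(\gamma_v(t))$ satisfies
\begin{equation}\label{boost}
(1+\xi t)^{\pm2}\lesssim\kappa(0)\,\kappa(t).
\end{equation}
\end{lemma}

\begin{proof}
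Let $\C^*\subset T^*M$ consist of the positive multiples of the $p_v$. It is the zero set of $H(p)=\min_{\Sigma_x}p$ in $T^*M\setminus\mathbf 0$. By strong convexity $H$ is smooth near $\C^*$, its fibre gradient at $p_v$ is $v$, and the kernel of its fibre Hessian is spanned by $p_v$ and $\Omega$. The Hamiltonian curves in $\C^*$ are reparametrized Legendre transforms of lightlike geodesics, so they project to cone geodesics.

The Hamiltonian and radial fields span an isotropic plane field $P$ on $\C^*$, which is invariant under the flow. The tangent spaces of the fibres $\C_x^*$ define Lagrangian subspaces of the symplectic bundle $P^\perp/P$, of rank $2n-4$. Transporting them to one point of a Hamiltonian curve gives a curve of Lagrangian subspaces. Up to sign, its velocity is the fibre Hessian of $H$ on $T_p\C_x^*/\R p$, which is non-degenerate. So it is locally the graph of a matrix $S(t)$ with $S'$ invertible. Put
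\[
R=\frac1{n-2}\operatorname{tr}\Big(S'^{-1}S'''-\tfrac32(S'^{-1}S'')^2\Big).
\]
A linear fractional change of $S$ conjugates the matrix in parentheses \cite{AD}. Hence $R$ is a well defined smooth function on $\Sigma$. Replacing $S$ by $S\circ\varphi$ turns $R$ into $(R\circ\varphi)\varphi'^2+\mathcal S\varphi$, where $\mathcal S$ is the Schwarzian derivative.

Reparametrize each curve by the solution $\sigma$ of $\mathcal S\sigma=R$ with $\sigma(0)=\sigma''(0)=0$ and $\sigma'(0)=1$. This defines $\gamma_v$ on a uniform interval, with $|\dot\gamma_v|\approx1$ and with a covector $p(t)$ such that $|p(t)|\approx|p(0)|$.

The cotangent lift of $g$ preserves $\C^*$, the symplectic form, the radial field and the fibration. So, up to reparametrization, it preserves the Hamiltonian curves and their curves of Lagrangian subspaces. By the chain rule for $\mathcal S$, the change of the parameter $\sigma$ has zero Schwarzian. This is \eqref{mob}.

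Finally, $Dg$ stretches $\dot\gamma_v(t)$ by a factor $\approx\mu(1+\xi t)^{-2}$. The quotient $|p(t)|/|p(t)\circ Dg^{-1}|$, in contrast, stays comparable with its value at $t=0$. Both numbers lie between the extreme singular values of $Dg(\gamma_v(t))$. Comparing their ratio at $t$ and at $0$ gives \eqref{boost}.
\end{proof}

\begin{lemma}\label{second}
If $x,gx\in K$ and $e(x)>0$, then for every $\delta>0$ and $v\in\Sigma_x$,
\[
|\xi|\lesssim\|B\|+e(x)^{-\delta},\qquad|\Gamma|\lesssim(1+\|B\|)\,e(x)^{-\delta}.
\]
\end{lemma}

\begin{proof}
For the first bound we may assume $|\xi|\geq\max(r^{-2},\mu/r)$. Put $\ell=|\xi|^{-1/2}$ and $I=\{t:\ell/2\le|t|\le\ell,\ \xi t>0\}$. Between $0$ and $I$ we have $|\tau|\le\mu/|\xi|\le r$. So \eqref{boost} gives $|\xi|\lesssim\kappa(0)\kappa(t)$ on $I$.

If $\kappa(0)\geq|\xi|^{1/2}$, then $e(x)\lesssim|\xi|^{-N}$ for all $N$, by Lemma \ref{dist}. Otherwise the same lemma gives $e\circ\gamma_v\lesssim|\xi|^{-N}$ on $I$ for all $N$. Then \eqref{II}, applied to $e^2\circ\gamma_v$, gives the same bounds for $e(x)$. This proves the first claim.

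Differentiating \eqref{mob} twice gives $\Gamma(v,v)=-\ddot\gamma_v(0)+\mu^2B^{-1}\ddot\gamma_w(0)-2\xi v$. Thus $|\Gamma(v,v)|\lesssim1+\kappa\|B\|+|\xi|$. In view of \eqref{first}, Lemma \ref{dist} and the compactness of $K$, it remains to check that the linear map
\[
\Gamma\mapsto\big(\Gamma(v,v),\,p_v(\Gamma(\cdot,v))\big)_{v\in\Sigma_x}
\]
is injective on symmetric bilinear maps. Let $\Gamma$ be in its kernel. Its components are quadratic forms vanishing on $\C_x$, so $\Gamma=0$ if $x\notin Z$. If $x\in Z$, then $\Gamma=q_x(\cdot,\cdot)Y$ for some vector $Y$. In this case $p_v(Y)=0$ for all $v$, so $Y=0$.
\end{proof}

\subsection{The key estimate}
It remains to exclude strong contractions. We first identify the only case in which they occur.

\begin{lemma}\label{model}
Assume $Z=\emptyset$. Suppose that there are $h_k\in G$ and $z_k\to z$ with $h_kz_k\to y$ and $\lambda_k=\|Dh_k(z_k)\|\to0$. Then $\C$ is constant. Moreover, for every constant non-Lorentzian structure, $G$ consists of affine maps whose linear parts lie in the product of $\R^+$ and a compact group.
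\end{lemma}

\begin{proof}
Let $K$ be any closed ball around $z$, and fix a chart around $y$. As $e\gtrsim1$ on $K$, Lemmas \ref{dist} and \ref{second} give $\kappa\lesssim1$ and $|\Gamma|\lesssim1$ for $h_k$, wherever $\|Dh_k\|\le1$ and the image is near $y$. By Gronwall's inequality along paths from $z_k$, for large $k$ these conditions hold on all of $K$, and $\|Dh_k\|\approx\lambda_k$ there.

So the maps $\Psi_k=(h_k-h_kz_k)/\lambda_k$ are bounded in $C^2(K)$, and $(D\Psi_k)^{-1}$ is bounded. They satisfy $L(h_kz_k+\lambda_k\Psi_k,D\Psi_kX)=0$. The derivation of \eqref{ode} applies to these equations uniformly in $k$, so the $\Psi_k$ are bounded in every $C^m$. A subsequence converges to a local diffeomorphism $\Psi:M\to\R^n$ which maps every cone to $\C_y$. A local diffeomorphism which is a limit of injective maps is injective. Thus we may regard $M$ as an open subset of $\R^n$ with a fixed non-quadratic cone.

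The compact group given by Lemma \ref{dist} preserves a Euclidean product and a timelike vector $T_0$. For any $g\in G$, the maps $\Gamma(a,\cdot)$ are infinitesimal automorphisms of the cone. So $\Gamma$ lies in the first prolongation of $\mathfrak{co}(n)$, that is,
\[
\Gamma(a,b)=\langle\zeta,a\rangle b+\langle\zeta,b\rangle a-\langle a,b\rangle\zeta
\]
for some $\zeta$. Also $\Gamma(a,T_0)\in\R T_0$ for all $a$. Taking $a\perp T_0$ gives $\zeta\perp T_0$, and taking $a=T_0$ then gives $\zeta=0$. So $g$ is an affine similarity.

In particular, $h_k^{-1}$ maps a fixed ball around $y$ onto a subset of $M$ which contains a ball around $z_k$ of radius $\gtrsim1/\lambda_k$. Hence $M=\R^n$.
\end{proof}

\begin{thm}\label{key}
Let $\C$ be neither Lorentzian nor constant. For all $m$ and $N$,
\[
s_m(x)\lesssim J(g,x)^{-N}\qquad\text{whenever } g\in G\text{ and } x,gx\in K .
\]
\end{thm}

\begin{proof}
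The main step is the lower bound
\begin{equation}\label{low}
\|Dg(x)\|\gtrsim e(x)^\delta\qquad(\delta>0,\ x,gx\in K).
\end{equation}
Given $y\in M$, say that $z$ is \emph{attracted to $y$} if there are $h_k\in G$, $z_k\to z$ and $N$ such that
\[
h_kz_k\to y,\qquad\lambda_k:=\|Dh_k(z_k)\|\to0,\qquad e(z_k)\geq\lambda_k^N .
\]
If \eqref{low} fails, some point is attracted to some $y$.

\smallskip
\emph{Claim: if $z$ is attracted to $y$, then so is $\gamma_v(t_0)$, for $v\in\Sigma_z$ and $|t_0|\le r$.} Here $r$ corresponds to a compact neighbourhood of $z$ and $y$.

Assume $t_0>0$, the other sign being analogous. Choose $v_k\in\Sigma_{z_k}$ with $v_k\to v$, and write \eqref{mob} for $h_k$, dropping the index $k$ from $\lambda,\mu,\xi,w$. By Lemmas \ref{dist} and \ref{second},
\begin{equation}\label{data}
\kappa(0)=\lambda^{o(1)},\quad\mu=\lambda^{1+o(1)},\quad1+|\xi|=\lambda^{o(1)},\quad e(\gamma_w(0))\gtrsim\lambda^{2N}.
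\end{equation}

We first show that $1+\xi t=\lambda^{o(1)}$ uniformly on $[0,t_0]$. Otherwise, $1+\xi t_0<\lambda^\varepsilon$ along a subsequence, for some $0<\varepsilon<1/2$. Consider the interval of those $t$ for which $\lambda^\varepsilon\le1+\xi t\le2\lambda^\varepsilon$. Its image under $\tau$ is an interval $I\subset[0,\ell]$ with $|I|\geq\ell/2$ and $\ell\lesssim\lambda^{1/2}$. So \eqref{boost} applies and gives $\kappa(t)\geq\lambda^{-\varepsilon}$ there. By Lemma \ref{dist}, $e\circ\gamma_w$ is smaller on $I$ than any power of $\lambda$. By \eqref{II}, the same is true of $e(\gamma_w(0))$. This contradicts \eqref{data}.

Hence \eqref{mob} holds on $[0,t_0]$, with $d\tau/dt=\lambda^{1+o(1)}$. The interval $[t_0-1/|\log\lambda|,\,t_0]$ is mapped onto an interval $I\subset[0,\ell]$, where both $|I|$ and $\ell$ are $\lambda^{1+o(1)}$. Apply \eqref{II} to $e^2\circ\gamma_w$, with $m>4N$. By \eqref{data}, $\sup_Ie\circ\gamma_w\geq\lambda^{2N+1}$ for large $k$. So there are $t_k\to t_0$ such that the points $z_k'=\gamma_{v_k}(t_k)$ satisfy
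\[
z_k'\to\gamma_v(t_0),\qquad h_kz_k'\to y,\qquad e(h_kz_k')\geq\lambda^{2N+1}.
\]
By Lemma \ref{dist}, $e(z_k')\gtrsim\lambda^{4N+2}$ and $\kappa(t_k)=\lambda^{o(1)}$. Thus $\|Dh_k(z_k')\|=\lambda^{1+o(1)}$, and the claim follows.

\smallskip
Take $n$ linearly independent local sections of $\Sigma$, and follow successively a geodesic segment $\gamma_v$ in each of these directions. By the inverse function theorem, the endpoints cover a ball around the initial point, of locally uniform radius. So the set of points attracted to $y$ is open and closed, and it is all of $M$.

If $z$ is attracted to $y$, Lemma \ref{dist} gives $e(y)\lesssim e(z)^{1/2}$ and $e(z)\lesssim e(y)^{1/2}$. So $e$ vanishes everywhere or nowhere. As $\C$ is not Lorentzian, $Z=\emptyset$. Then $\C$ is constant by Lemma \ref{model}, a contradiction. This proves \eqref{low}.

Now apply \eqref{low} to $g$ and $g^{-1}$. Together with Lemma \ref{dist}, this gives $\|B\|+\|B^{-1}\|\lesssim e(x)^{-\delta}$ for every $\delta>0$. By Lemma \ref{second} the same bound holds for $J=J(g,x)$. In other words, $e(x)\lesssim J^{-N}$ for every $N$, and this holds for every compact set. By Lemma \ref{type}(i), $e\lesssim J^{-N}$ on a ball of radius $J^{-d}$ around $x$, with $d\geq1$ independent of $N$. Applying \eqref{I} to $e^2$ on this ball, with a Taylor expansion of high order, proves the theorem.
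\end{proof}

\begin{prop}\label{proper}
Let $\C$ be neither Lorentzian nor constant. Then $M_*$ is non-empty and $G$-invariant. For compact sets $K_1\subset M_*$ and $K_2\subset M$, the set $\{g:gK_1\cap K_2\neq\emptyset\}$ is compact. In particular, $G$ is locally compact, it acts properly on $M_*$, and it is compact if $M$ is.
\end{prop}

\begin{proof}
The set $M_*$ contains $M\setminus Z$. It is invariant because, locally, $e\circ g\lesssim e^{1/2}$.

Let $x_k\to x\in M_*$ and $g_kx_k\to y$. By Th. \ref{key}, $J(g_k,x_k)$ is bounded. By Lemma \ref{type}(i), a subsequence converges smoothly near $x$ to a local diffeomorphism, and the inverses converge near $y$. By Lemma \ref{type}(ii), $g_k^{-1}g_l$ and $g_kg_l^{-1}$ tend to the identity as $k,l\to\infty$. Write $g_l=g_k(g_k^{-1}g_l)$ with $k$ large and fixed. This shows that $(g_l)$ is bounded in every $C^m$ on every compact set, and the same holds for $(g_l^{-1})$. So a subsequence converges in $G$.
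\end{proof}

\section{Lorentz-Finsler metrics adapted to the automorphism group}\label{s4}

\subsection{A reference metric}
Let $\chi$ be a smooth function on $[0,1]$, equal to $0$ near $0$ and to $1$ near $1$. For $v\in\bar A_x$ put
\[
L_1(v)=q_x(v)-\Omega(v)^2\,\chi\Big(\frac{F(\pi v)}{\Omega(v)}\Big)\,q_x\Big(T+\frac{\pi v}{F(\pi v)}\Big).
\]
This function is smooth on $\bar A$, vanishes on $\C$, and equals $q_x$ over $Z$. So it is a compatible metric over a neighbourhood of $Z$. By Lemma \ref{mean} and a partition of unity, there is a compatible metric $L_0$ on $M$ which equals $L_1$ near $Z$. By \eqref{sob},
\begin{equation}\label{close}
\sup_{\Delta_x}|L_0-q_x|\lesssim e(x)^{1/2}\qquad(x\in K).
\end{equation}

Let $\nu$ be the volume density of the fundamental tensor of $L_0$ at $T$. Near $Z$ it is the density of $q_x$. For a compatible metric $L$ and $g\in G$, define
\[
L^g=(g^*\nu/\nu)^{-2/n}\,g^*L,\qquad c_g=\log(L_0^g/L_0).
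\]
Then $(L^g)^h=L^{gh}$. Each $c_g$ is smooth and $0$-homogeneous, so we regard it as a function on $\Delta$. It vanishes over $Z$, because a Lorentzian form is determined by its cone and its density.

\begin{lemma}\label{cocycle}
Let $x,gx\in K$ and $J=J(g,x)$. Over $x$, the derivatives of $c_g$ of order at most $i$ are bounded by $J^d\,s_m(x)^{1/16}$, where $m=16i+15$.
\end{lemma}

\begin{proof}
Let $f=L_0^g-L_0$. By Lemma \ref{type}(i), the derivatives of $f$ are bounded by $J^d$ over a ball of radius $\rho_0=J^{-d}$ around $x$. The function $f$ vanishes on $\Sigma$, and $L_0$ is a defining function of $\Sigma$ in $\Delta$. By Hadamard's lemma, the derivatives of $f/L_0$ of order $\le i$ over $x$ are controlled by those of $f$ of order $\le i+1$ over $x$. In particular $L_0^g/L_0\le J^d$, and the same bound for $g^{-1}$ gives $L_0^g/L_0\geq J^{-d}$. So it suffices to prove the stated bound for the derivatives of $f$ of order $\le i+1$.

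We claim that $\sup_{\Delta_x}|f|\le J^de(x)^{1/4}$. We may assume that $e(x)$ is smaller than a large negative power of $J$. Then $L_0=L_1$ near $x$ and near $y=gx$. Write $\varepsilon$ for any quantity bounded by $J^de(x)^{1/4}$, and let $q=(g^*\nu/\nu)^{-2/n}q_y\circ B$. By \eqref{close} and Lemma \ref{dist}, $L_0^g=q+\varepsilon$ on $\Delta_x$. So $\|q\|_x=\varepsilon$, and \eqref{orth} gives $q=q(T)q_x+\varepsilon$. The forms $q$ and $q_x$ have the same density, and $q(T)=L_0^g(T)+\varepsilon$ with $L_0^g(T)>0$. Hence $q(T)=1+\varepsilon$, and the claim follows from \eqref{close}.

The lemma is trivial if $s_m(x)\geq1$. Otherwise take any $s$ with $s_m(x)<s\le1$, and put $\rho=\rho_0s^{1/(m+1)}$. On the ball of radius $\rho$ around $x$ we have $e^2\lesssim s$, so $|f|\le J^ds^{1/8}$ over it. As $(i+1)/(m+1)=1/16$, inequality \eqref{I} bounds the derivatives of $f$ of order $\le i+1$ by $J^ds^{1/16}$. Now let $s\downarrow s_m(x)$.
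\end{proof}

\subsection{The averaging procedure}
Call a function $b:M_*\to[0,\infty)$ \emph{tempered} if $b\,s_m^\delta$ is bounded on $K\cap M_*$ for every compact $K\subset M$, every $m$ and every $\delta>0$. Tempered functions are locally bounded on $M_*$. They are closed under sums and products, and they include the functions which are locally bounded on $M$.

Temperedness amounts to countably many conditions. So, given tempered functions $b_{j,i}$ ($i,j\in\mathbb N$), a diagonal argument provides numbers $0<a_j\le2^{-j}$ such that, for each $i$, the series $\sum_ja_jb_{j,i}$ is tempered and converges locally uniformly on $M_*$.

\begin{thm}\label{main}
Every cone structure admits a smooth compatible metric for which all its automorphisms are conformal.
\end{thm}

\begin{proof}
If $\C$ is Lorentzian, take $L=q_x$. If it is constant and not Lorentzian, take the geometric mean of a translation invariant compatible metric over the compact group of Lemma \ref{model}.

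In the remaining cases, $G$ has a left Haar measure $dg$, by Prop. \ref{proper}. For $x\in M_*$, the set $S_x=\{g:\operatorname{dist}(gx,x)\le1\}$ is a compact neighbourhood of the identity, and $\vol S_x$ is locally bounded on $M_*$.

Choose $w_j\in C_c^\infty(M)$, with $0\le w_j\le1$ and no common zero. By Th. \ref{key}, the function
\[
J_j(x)=3+\sup\{J(g,x):gx\in\supp w_j\}
\]
is tempered (here $\sup\emptyset=0$). Let $x\in K\cap M_*$, and let $gx$ and $g'x$ be points of $\supp w_j$ at distance at most $J_j(x)^{-d}$. By Lemma \ref{type}(i) for $g^{-1}$, we have $g'\in gS_x$. Covering $\supp w_j$ by sets of that diameter and using left invariance, we get
\[
\vol\{g:gx\in\supp w_j\}\le J_j(x)^d\,\vol S_x .
\]
Together with Lemmas \ref{type} and \ref{cocycle}, this provides tempered functions $b_{j,i}\geq1$ with the following properties at each $x\in M_*$:
\begin{itemize}
\item $\vol\{g:gx\in\supp w_j\}\le b_{j,i}\vol S_x$;
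\item the derivatives of $w_j\circ g$ of order $\le i$ are bounded by $b_{j,i}$;
\item if $gx\in\supp w_j$, those of $c_g$ are bounded by $b_{j,i}\,s_m^{1/16}$, with $m=16i+15$.
\end{itemize}
Choose $a_j$ as above for the functions $b_{j,i}^3$, and let $w=\sum a_jw_j>0$. For $x\in M_*$ and $v\in\Delta_x$ define
\[
W(x)=\int_Gw(gx)\,dg,\qquad V(v)=\int_Gw(gx)\,c_g(v)\,dg,\qquad c=V/W .
\]
By Prop. \ref{proper}, the term of index $j$ can be differentiated under the integral sign. The series of derivatives converge locally uniformly, so $W$ and $V$ are smooth over $M_*$. Moreover, for some tempered $b$, their derivatives of order $\le i$ are bounded by $b\vol S_x$ and $b\,s_m^{1/16}\vol S_x$, respectively. On the other hand, $W(x)\gtrsim\vol S_x$ on $K\cap M_*$, because $w$ is continuous and positive. By the quotient rule, $|\nabla^ic|$ is at most $s_m^{1/16}$ times a tempered function. Therefore
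\[
|\nabla^ic|\lesssim s_m^{1/32}\qquad\text{over }K\cap M_* .
\]
So all the derivatives of $c$ tend to zero at the boundary of $M_*$, and $c$ extends smoothly by zero to all of $\Delta$.

Put $L=\exp(c)L_0$. Outside $M_*$ we have $L=L_0=L^h$ for every $h\in G$. Over $M_*$, on timelike vectors,
\begin{equation}\label{avg}
\log L=\frac{\int_Gw(gx)\log L_0^g\,dg}{\int_Gw(gx)\,dg},\qquad
\log L^h=\frac{\int_Gw(ghx)\log L_0^{gh}\,dg}{\int_Gw(ghx)\,dg}.
\end{equation}
So $L$ is compatible, by Lemma \ref{mean}. A right translation multiplies $dg$ by a constant, which cancels in the second quotient. Hence $L^h=L$, that is, $h^*L=(h^*\nu/\nu)^{2/n}L$.
\end{proof}

\begin{cor}\label{isom}
Let $\C$ be neither Lorentzian nor constant. If $M$ is compact or $M_*=M$, then $G$ is the isometry group of a compatible metric.
\end{cor}

\begin{proof}
If $M$ is compact, take the geometric mean of the metrics $g^*L_0$ over the compact group $G$. If $M_*=M$, use \eqref{avg} with $g^*L_0$ in place of $L_0^g$. In this case only the convergence of the series is needed. It holds for suitable $a_j$, because the derivatives of $\log(g^*L_0/L_0)$ are bounded by powers of $J$.
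\end{proof}

\section{Local automorphisms and counterexamples}\label{s5}

In this section $q=v_0^2-|\vec v|^2$ on $\R^n$, $n\geq3$, and $\Box$ is its wave operator. Let $\mathcal F$ be the space of smooth two-homogeneous functions on $\R^n\setminus0$. For $f$ in a small convex $C^2$-neighbourhood $\mathcal U\subset\mathcal F$ of $0$, the set $\C[f]=\{q+f=0,\ v_0>0\}$ is a strong cone, and $\partial_0$ is timelike. So each smooth family $x\mapsto f_x\in\mathcal U$ defines a cone structure. A \emph{local automorphism} is a cone preserving diffeomorphism between open subsets.

\begin{thm}\label{local}
There is a smooth cone structure on $\R^n$ which admits no compatible metric of class $C^k$ on $\bar A$, $k\geq n/2+2$, for which all its local automorphisms are conformal.
\end{thm}

\begin{proof}
\emph{The structure.} Let $Y\neq0$ be a homogeneous harmonic cubic on $\R^{n-1}$. Choose $f_*\in\mathcal F$ equal to $Y(\vec v)/v_0$ near $\C[0]$. Let $X$ range over the standard basis of $\mathfrak{so}(1,n-1)$, acting as vector fields. Let $E\subset\mathcal F$ be the smallest $\mathbb Q$-vector space which contains $f_*$ and is stable under $f\mapsto Xf$ and $f\mapsto f\circ e^{tX}$, $t\in\mathbb Q$. It is countable. Writing $x=(s,t,\dots)\in\R^n$, consider the countably many smooth families
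\begin{equation}\label{fam}
f_x=sf+tf',\qquad f_x=s\,\frac{f\circ e^{tX}-f}{t}\qquad(f,f'\in E).
\end{equation}
Restrict each one to a ball around $0$ on which it takes values in $\mathcal U$.

For each family and each rational point $x$ of its ball, define an auxiliary family near a point $z$. It is the constant $f_x$, except in disjoint balls $B(z_j,2r_j)$ which accumulate only at $z$. In those balls it is
\[
y\mapsto f_x+\psi\Big(\frac{y-z_j}{r_j}\Big)\big(f_{x+r_j^j(y-z_j)}-f_x\big),
\]
where $\psi$ is a cutoff supported in $B(0,2)$ and equal to $1$ on $B(0,1)$. The perturbations tend to zero in every $C^m$, so this family is smooth.

Cut off all these families to zero outside small balls, keeping them unchanged near $0$ and $z$, respectively. Place their translates in disjoint unit balls of $\R^n$, and use $\C[0]$ elsewhere. Suppose that $L$ is a metric as in the statement, normalized by $L(\partial_0)=1$.

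\smallskip
\emph{The metric depends only on the cone.} Assume that the cone equals $\C[f]$ on some non-empty open set. Translations are local automorphisms, so on all such sets $L$ is one and the same function $\Lambda_f$ of the vector.

In an auxiliary family, a homothety identifies a neighbourhood of $z_j$ with a neighbourhood of $x$ in the original family. So $L_{z_j}=L_x$. The point $z$ is a limit both of the $z_j$ and of points near which the cone is $\C[f_x]$. By continuity, $L_x=\Lambda_{f_x}$ at every rational $x$ near $0$ in \eqref{fam}.

Linear maps give further local automorphisms. They show that $\Lambda_{sf\circ B}$ is proportional to $\Lambda_{sf}\circ B$, for $f\in E$, $B=e^{tX}$, $t\in\mathbb Q$ and small $s\in\mathbb Q$. They also show that $\Lambda_0=q$, since $SO_0(1,n-1)$ is perfect and acts transitively on the unit hyperboloid.

\smallskip
\emph{Linearization.} For $f\in E$, let $Pf$ be the derivative of $\Lambda_{sf}$ at $s=0$, taken along rational $s$. By the first family in \eqref{fam}, $Pf$ exists and is $C^{k-1}$ up to $\C[0]$, and $P$ is $\mathbb Q$-linear. As $L$ vanishes where $q+sf$ does, $Pf=f$ on $\C[0]$. The proportionality above gives
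\[
P(f\circ B)=(Pf)\circ B-(Pf)(B\partial_0)\,q .
\]
By the second family, we can pass to the limit in the difference quotients. So $P(Xf)\equiv X(Pf)$ modulo $\R q$.

The Casimir operator is a signed sum of the $X^2$. On two-homogeneous functions it equals $q\Box-2n$. Hence $q\Box f\in E$, and $P(q\Box f)\equiv q\Box Pf$ modulo $\R q$. But $\C[sq\Box f]=\C[0]$ for small $s$, so $P(q\Box f)=0$. Thus $\Box Pf$ is constant. Subtracting a multiple of $q$ from $Pf_*$, we obtain a two-homogeneous function $u$, of class $C^{k-1}$ up to the cone, with
\[
\Box u=0,\qquad u=Y(\vec v)/v_0\quad\text{on }\C[0].
\]

The component of $u$ along the spherical harmonic $Y$ is $Y(\vec v)v_0^{-1}h(|\vec v|^2/v_0^2)$, where $h\in C^{k-1}(0,1]$ and $h(1)=1$. It solves the wave equation too. Of the two solutions of the resulting ordinary differential equation, one gives a function of order $|\vec v|^{-n}$ at the axis, which is excluded. The other is $h(\zeta)=\sum h_j\zeta^j$, with
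\[
h_{j+1}=\frac{2j+1}{2j+n+5}\,h_j .
\]
So $h_0\neq0$ and $h_j/h_0\approx j^{-(n+4)/2}$. Then $h^{(i)}(\zeta)$ is unbounded as $\zeta\to1$ for $i\geq n/2+1$. This is a contradiction, since $k-1\geq n/2+1$.
\end{proof}

\begin{exe}\label{ess}
The hypotheses of Cor. \ref{isom} cannot be dropped. On $\R^n\ni(x_1,x_2,x')$, the cones of $dx_1dx_2-|dx'|^2$ are preserved by
\[
\phi_t(x_1,x_2,x')=(e^{3t}x_1,\,e^{-t}x_2,\,e^tx').
\]
On the quadrant $x_1,x_2>0$, the coframe $(dx_1/x_1,\,dx_2/x_2,\,dx'/\sqrt{x_1x_2})$ and the function $x_1x_2^3$ are invariant. In this coframe the cone is fixed, and we identify it with $\C[0]$. Replace it there by $\C[\epsilon(x_1x_2^3)f_*]$, where $\epsilon$ is small, smooth, positive on $(0,\infty)$, and vanishes to infinite order at $0$. The coframe degenerates only polynomially at the boundary of the quadrant. So we get a smooth $\phi_t$-invariant cone structure on $\R^n$, which is neither Lorentzian nor constant.

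For any compatible $L$, the fibre differential at the vector $\partial_1$ over the origin is a non-zero multiple of $dx_2$. Replacing $L$ by $\phi_t^*L$ multiplies it by $e^{2t}$. So $\phi_t$, $t\ne0$, is not an isometry of any compatible metric.
\end{exe}

\appendix
\section{Comparison with earlier results}\label{app}

\subsection{Smooth metrics}
The equivalence of \cite{JS} was extended to manifolds with boundary in \cite{HS}, and curvature invariants of the anisotropic conformal class are studied in \cite{IJM}. Cone structures preserved by a flow with a spacelike section are treated in \cite{CJ}. For stationary spacetimes, the smoothing in \cite[Rem. 5.7]{JS} can be made invariant under the Killing flow. That action is proper, whereas Th. \ref{main} covers the full automorphism group of an arbitrary structure.

\subsection{Affine spheres}
Minguzzi \cite{Min} uses the Cheng-Yau theorem to attach to a cone distribution and a volume form a unique Lagrangian with vanishing mean Cartan torsion. Its conformal class is preserved even by local automorphisms, but it is not required to be differentiable on the cone. The obstruction to its boundary smoothness is studied in \cite{Maru}. Th. \ref{local} shows that a loss of regularity is unavoidable for every local natural construction, and Th. \ref{main} shows that it can be avoided for global symmetries.

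\subsection{Essential transformations}
The model for Th. \ref{B} is Ferrand's theorem \cite{Fe} on Riemannian conformal groups. It was extended to positive definite Finsler metrics in \cite{MRTZ,MT}, by means of an associated Riemannian metric. Conformal maps of a given pseudo-Finsler metric are studied in \cite{Vo}, and the local equivalence problem for cone structures is solved in \cite{Mak}. Th. \ref{B} says nothing about Lorentzian structures, for which we refer to \cite{DFMPZ}. On compact manifolds, it reduces the Lichnerowicz problem for cone structures to that case.

\end{document}
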